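\documentclass[a4paper,11pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\Dir}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\im}{Im}

\title{Winding of simple walks by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Budd's theorem, which counts simple diagonal walks on $\Z^2$ with prescribed winding angle in terms of explicitly diagonalized operators on the Dirichlet space.
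A single contour integral assigns to each solution of $g''=\mu^2g$, for a discrete set of $\mu$, a massive harmonic function on the universal cover of the punctured lattice.
The eigenvalues in the theorem are then read off from the Green's function and the Poisson kernel of this differential equation on an interval.
The argument covers unrestricted walks and walks in cones together, including cones bounded by diagonals.
\end{abstract}

\section{Introduction}

The winding angle of a long planar random walk has a well-understood limit law \cite{belisle}, but exact counts of walks by winding angle are more recent.
They were obtained for the square lattice by Budd \cite{budd}, who showed that the generating functions of walks between the coordinate axes are matrix elements of commuting operators with a common explicit eigenbasis.
From this he derived the enumeration of excursions in cones (Gessel's walks among them), discrete hyperbolic secant laws, and a count of loops by index.
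Elvey Price later treated winding on further lattices \cite{ep1}, and walks on cones made of several quadrants \cite{ep2}, by solving functional equations with elliptic functions.
The purpose of this paper is to give a direct proof of Budd's eigenvalue decomposition, for which we know of no proof other than the original one.

Throughout, a \emph{walk} is a sequence $w=(w_0,\ldots,w_{|w|})$, $|w|\geq0$, in $\Z^2\setminus\{(0,0)\}$ with steps $(\pm1,\pm1)$.
Its \emph{winding angle} $\theta^w_i$ at time $i$ is the total change of the argument along the polygonal path from $w_0$ to $w_i$.
For $\ell,p\geq1$, $\alpha\in\frac\pi2\Z$ and an interval $I\subset\R$, consider the walks from $(p,0)$ to $(\ell\cos\alpha,\ell\sin\alpha)$ with $\theta^w_{|w|}=\alpha$ and $\theta^w_i\in I$ for $0<i<|w|$.
We write $W^{(\alpha,I)}_{\ell,p}(t)$ for the sum of $t^{|w|}$ over these walks, and $W^{(\alpha)}_{\ell,p}(t)$ when $I=\R$.

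\paragraph{Main result}
Fix $k=4t\in(0,1)$ and put
\[
k'=\sqrt{1-k^2},\qquad k_1=\frac{1-k'}{1+k'},\qquad K=K(k),\qquad K'=K(k'),\qquad q=e^{-\pi K'/K},
\]
where $K(\cdot)$ is the complete elliptic integral of the first kind.
The \emph{Dirichlet space} $\Dir$ consists of the analytic functions $f$ on the unit disc $\disc$ with $f(0)=0$ and finite norm for the inner product
\[
\ip fg=\frac1\pi\int_\disc\overline{f'(z)}\,g'(z)\,\rmd^2z .
\]
The monomials $e_p(z)=z^p$, $p\geq1$, are an orthogonal basis with $\|e_p\|_\Dir^2=p$.
For $m\geq1$ and $z$ near $0$, define
\begin{equation}\label{eq:fm}
f_m(z)=\cos\bigl(2\pi m(v(z)+\tfrac14)\bigr)-\cos\frac{\pi m}2,\qquad
v(z)=\frac1{4K(k_1)}\int_0^z\frac{\rmd x}{\sqrt{(k_1-x^2)(1-k_1x^2)}}.
\end{equation}
We show in Proposition \ref{prop:basis} that these functions extend to $\disc$ and form a second orthogonal basis of $\Dir$.

\begin{theorem}[Budd {\cite[Theorem 1]{budd}}]\label{thm:main}
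Let $\ell,p\geq1$ and $\alpha\in\frac\pi2\Z$.
Each operator below is compact and self-adjoint on $\Dir$ and has $(f_m)_{m\geq1}$ as eigenvectors.
\begin{enumerate}[label=(\roman*)]
\item We have $W^{(\alpha)}_{\ell,p}(t)=\ip{e_\ell}{\mathbf Y^{(\alpha)}_ke_p}$, where $\mathbf Y_k^{(\alpha)}f_m=\dfrac{2K}{\pi m}\,q^{m|\alpha|/\pi}f_m$.
\item For $I=(\beta_-,\beta_+)$ with $\beta_\pm\in\frac\pi2\Z\cup\{\pm\infty\}$ the generating functions are as follows, an infinite $\beta_\pm$ being read as a limit.
\[
\begin{array}{lll}
\toprule
\text{Range}&W^{(\alpha,I)}_{\ell,p}(t)&\text{Eigenvalue on }f_m\\
\midrule
\beta_-=0<\alpha=\beta_+&\dfrac1{\ell p}\ip{e_\ell}{\mathbf A_k^{(\alpha)}e_p}&\dfrac\pi{2K}\,\dfrac m{q^{-m\alpha/\pi}-q^{m\alpha/\pi}}\\[3ex]
\beta_-<0<\alpha=\beta_+&\dfrac1\ell\ip{e_\ell}{\mathbf J_k^{(\alpha,\beta_-)}e_p}&\dfrac{q^{2m\beta_-/\pi}-1}{q^{2m\beta_-/\pi}-q^{2m\alpha/\pi}}\,q^{m\alpha/\pi}\\[3ex]
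\beta_-<0\leq\alpha<\beta_+&\ip{e_\ell}{\mathbf B_k^{(\alpha,\beta_-,\beta_+)}e_p}&\dfrac{2K}\pi\,\dfrac{q^{2m\beta_-/\pi}-1}{m\,q^{m\alpha/\pi}}\,\dfrac{q^{2m\alpha/\pi}-q^{2m\beta_+/\pi}}{q^{2m\beta_-/\pi}-q^{2m\beta_+/\pi}}\\[2ex]
\bottomrule
\end{array}
\]
Every other case with $0,\alpha\in[\beta_-,\beta_+]$, except $\alpha=0\in\{\beta_-,\beta_+\}$, reduces to one of these by
\begin{equation}\label{eq:sym}
W_{\ell,p}^{(\alpha,I)}(t)=W_{\ell,p}^{(-\alpha,-I)}(t)=W_{p,\ell}^{(\alpha,\alpha-I)}(t).
\end{equation}
\item If $\ell$ and $p$ are even, then (ii) holds for all $\beta_\pm\in\frac\pi4\Z\cup\{\pm\infty\}$.
\end{enumerate}
\end{theorem}

The condition $0\in[\beta_-,\beta_+]$ is implicit in \cite{budd}, where it holds in every row of the table and is preserved by the symmetries.

\paragraph{Discussion}
The proof in \cite{budd} builds the general walk out of three special families, confined to a quadrant or a half-plane.
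It establishes boundedness and commutation of the three associated operators, diagonalizes one by the ballot theorem and a composition operator, and a second by a contour integral.
It then sums over the successive visits to the axes, applies a reflection principle, and decomposes further when an endpoint lies on the boundary.

We bypass these steps by imitating the Kontorovich--Lebedev method for the equation $\Delta F=F$ in a wedge (see the review \cite{naa}).
In polar coordinates $(r,\theta)$ that equation has the separated solutions
\[
K_{i\mu}(r)\,e^{-\mu\theta}=\frac12\int_{\R+i\theta}e^{-x\cosh\zeta}\,e^{-y\cosh(\zeta-i\pi/2)}\,e^{i\mu\zeta}\,\rmd\zeta,
\]
with $K_{i\mu}$ the Macdonald function.
On the lattice, $e^{-\cosh\zeta}$ is replaced by an elliptic function $X(\zeta)$, whose real period forces $\mu\in\frac{K'}K\Z$.
The role of $K_{i\mu}(p)$ is taken by a Fourier coefficient of $X^p$, and this coefficient is proportional to $\ip{e_p}{f_m}$.
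What is left is a boundary value problem for $g''=\mu^2g$ in the angle, whose solution gives the table.

Several ingredients have earlier sources.
The function $X$ is Budd's map $z_{k_1}$ in a different variable, and the idea of obtaining $(f_m)$ from a cosine basis on a strip is his; Proposition \ref{prop:basis} reproves this part of \cite{budd} by Parseval's identity.
Elliptic parametrization of the kernel of a walk is classical \cite{fim}, and it is combined with a lift to the universal cover in \cite{ep1}.
The lattice plane waves $X^xY^y$ used below are the massive exponential functions of Boutillier, de Tili\`ere and Raschel \cite{bdr} in the case of the square lattice.
Following Kenyon \cite{kenyon}, those authors integrate them along a contour determined by the direction of $(x,y)$ to obtain the Green's function of the plane.
Moving contours of this kind are used on branched coverings by Bobenko, Mercat and Suris \cite{bms} and by Shanin and Korolkov \cite{sk}.
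A related geometric spectrum occurs for the corner transfer matrix of the Gaussian model, see \cite{pc}.
The contribution here is to integrate the plane waves against a Fourier mode (Lemma \ref{lem:harmonic}) and to deduce the whole theorem from the resulting functions.
The only results we quote are the textbook facts on Jacobi's functions listed in Appendix \ref{sec:app}.

\section{Separation of variables on the punctured lattice}

We use the notation
\[
L=\frac{2\pi K}{K'},\qquad \mu_m=\frac{2\pi m}L=\frac{mK'}K,\qquad\text{so that}\qquad e^{-\mu_m\theta}=q^{m\theta/\pi}.
\]

\subsection{The functions $X$ and $Y$}

Define
\[
X(\zeta)=\sqrt{k_1}\,\sn\Bigl(\frac u{1+k_1},k_1\Bigr)\quad\text{with}\quad u=\frac{2K'}\pi\zeta-K,\qquad\qquad Y(\zeta)=X\bigl(\zeta-\tfrac{i\pi}2\bigr),
\]
and let $S$ be the strip $|\im\zeta|<\pi/2$.

\begin{lemma}\label{lem:X}
\begin{enumerate}[label=(\roman*)]
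\item The function $X$ is even, $L$-periodic and real on $\R$, and $X(\zeta+i\pi)=1/X(\zeta)$. On the closure of $S$ it is analytic with $|X|\leq1$.
\item $X$ maps $S$ onto $\disc$. For $\zeta,\zeta'\in S$ we have $X(\zeta)=X(\zeta')$ if and only if $\zeta'\in\pm\zeta+L\Z$.
\item For both signs,
\begin{equation}\label{eq:kernel}
t\,(X+X^{-1})\,Y^{\pm1}=\frac12\mp\frac{i\pi}{4K'}\,\frac{X'}X .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:landenK}, $X(\zeta)=\sqrt{k_1}\sn\bigl(K(k_1')\zeta/\pi-K(k_1),k_1\bigr)$.
So by Appendix \ref{sec:app}, $X$ is an even elliptic function of order two with periods $L$ and $2\pi i$.
It is real on $\R$, its poles lie on the lines $\im\zeta\in\pi+2\pi\Z$, and $X(\zeta+i\pi)=1/X(\zeta)$.
On the boundary of $S$ we have $\bar\zeta=\zeta\mp i\pi$, hence $\overline{X(\zeta)}=X(\bar\zeta)=1/X(\zeta)$ and $|X|=1$.
By periodicity and the maximum principle, $|X|<1$ on $S$, which completes (i).
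It follows that $|X|>1$ on $S+i\pi$, so $X^{-1}(\disc)=S+2\pi i\Z$.
An even elliptic function of order two is surjective, and its fibres are the pairs $\pm\zeta$ modulo periods. This gives (ii).

For (iii), abbreviate $\sn=\sn(u,k)$, and likewise $\cn$ and $\dn$.
Landen's transformation \eqref{eq:landen} says that
\[
X^{-1}+X=\frac2{k\sn},\qquad X^{-1}-X=\frac{2\dn}{k\sn}.
\]
Differentiating the first identity and dividing by the second gives $X'/X=\frac{2K'}\pi\cn/\sn$.
Replacing $u$ by $u-iK'$ in both and using \eqref{eq:shift} gives $Y^{-1}+Y=2\sn$ and $Y^{-1}-Y=2i\cn$.
The left-hand side of \eqref{eq:kernel} is therefore $(\sn\mp i\cn)/(2\sn)$, as claimed.
\end{proof}

\subsection{The basis $(f_m)$}

For $m,p\geq1$ put
\begin{equation}\label{eq:a}
a_m(p)=\frac1L\int_0^LX(\xi)^p\,e^{\pm i\mu_m\xi}\,\rmd\xi .
\end{equation}
Since $X$ is even, periodic and real on $\R$, this is a real number that does not depend on the sign.

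\begin{proposition}\label{prop:basis}
The functions $f_m$ extend analytically to $\disc$ and form an orthogonal basis of $\Dir$, with
\[
\|f_m\|_\Dir^2=\frac m4\,(q^{-m}-q^m),\qquad \ip{e_p}{f_m}=\frac m2\,(q^{-m}-q^m)\,a_m(p).
\]
\end{proposition}

\begin{proof}
Near $\zeta=L/4$, where $u=0$ and $X=0$, we have $v(X(\zeta))=u/(4K)=\zeta/L-1/4$ by \eqref{eq:inverse} and \eqref{eq:landenK}. Hence
\begin{equation}\label{eq:fX}
f_m(X(\zeta))=\cos(\mu_m\zeta)-\cos\frac{\pi m}2 .
\end{equation}
By Lemma \ref{lem:X}(ii) the right-hand side is constant on the fibres of $X\colon S\to\disc$, so \eqref{eq:fX} extends $f_m$ to $\disc$.
The extension is continuous because $X$ is an open map.
It is analytic away from the finitely many critical values of $X$, and therefore everywhere.

For any analytic $f$ on $\disc$, expand $f\circ X=\sum_{n\in\Z}c_n(f)e^{i\mu_n\zeta}$ on $S$, where $c_{-n}(f)=c_n(f)$.
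One period of $S$ covers $\disc$ twice, so Parseval's identity on horizontal lines gives
\[
\frac1\pi\int_\disc|f'|^2\,\rmd^2z
=\frac L{2\pi}\sum_{n\in\Z}\mu_n^2\,|c_n(f)|^2\int_{-\pi/2}^{\pi/2}e^{-2\mu_n\theta}\,\rmd\theta
=\sum_{n\geq1}n\,(q^{-n}-q^n)\,|c_n(f)|^2 .
\]
By \eqref{eq:fX}, $c_n(f_m)=\frac12\delta_{nm}$ for $n\geq1$.
Thus $f_m\in\Dir$, and by polarization
\[
\ip{f_m}f=\frac m2\,(q^{-m}-q^m)\,c_m(f)\qquad\text{for all }f\in\Dir .
\]
Taking $f=f_n$ and $f=e_p$ gives orthogonality and the two formulas.
If $f\in\Dir$ is orthogonal to every $f_m$, then $f\circ X$ is constant and so $f=0$.
\end{proof}

\subsection{Harmonic functions on the universal cover}

Let $\Lambda$ be the graph whose \emph{sites} are the triples $P=(x,y,\theta)$, with $(x,y)\in\Z^2\setminus\{(0,0)\}$ and $\theta\in\R$ any determination of the argument of $x+iy$.
Two sites are adjacent if they differ by a diagonal step and their angles differ by at most $\pi/2$.
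For $\alpha\in\frac\pi2\Z$, let $[p,\alpha]$ denote the site with angle $\alpha$ at distance $p$ from the origin.
Walks from $(p,0)$ lift bijectively to paths in $\Lambda$ from $[p,0]$, and the winding angle becomes the third coordinate.

A step changes $x$ and $y$ by $\pm1$, and it changes $x+y$ and $x-y$ by $0$ or $\pm2$.
It therefore preserves the parity of $x+y$, and it cannot jump over an axis, nor over a diagonal if $x+y$ is even:
\begin{equation}\label{eq:nojump}
\parbox{0.82\textwidth}{No element of $\frac\pi2\Z$ lies strictly between the angles of two adjacent sites. If $x+y$ is even, the same is true of $\frac\pi4\Z$.}
\end{equation}

For a function $F$ on $\Lambda$ set $\T F(P)=t\sum_{Q\sim P}F(Q)$.
A site on an axis has two neighbours of larger angle and two of smaller angle, and there we split $\T=\T^++\T^-$ accordingly.

Fix $m\geq1$ and write $\mu=\mu_m$ and $a=a_m$. For $\nu=\pm\mu$ define
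\begin{equation}\label{eq:H}
H_\nu(x,y,\theta)=\frac1L\int_{i\theta}^{L+i\theta}X(\zeta)^x\,Y(\zeta)^y\,e^{i\nu\zeta}\,\rmd\zeta ,
\end{equation}
the path being horizontal.
To a solution $g(\theta)=b\,e^{-\mu\theta}+c\,e^{\mu\theta}$ of $g''=\mu^2g$ we associate the function $\tilde g=b\,H_\mu+c\,H_{-\mu}$ on $\Lambda$.

\begin{lemma}\label{lem:harmonic}
Let $P=(x,y,\theta)$ be a site.
\begin{enumerate}[label=(\roman*)]
\item The integrand in \eqref{eq:H} has no pole on the path, and $|H_\nu(P)|\leq e^{-\nu\theta}$.
\item $\T\tilde g(P)=\tilde g(P)$.
\item If $P=[p,\theta]$ lies on an axis, then
\[
\tilde g(P)=g(\theta)\,a(p),\qquad \T^\pm\tilde g(P)=\Bigl(\frac{g(\theta)}2\pm\frac\pi{4K'}\,\frac{g'(\theta)}p\Bigr)a(p).
\]
\item If $\theta\in\frac\pi4\Z$ and $g(\theta)=0$, then $\tilde g(P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X(\zeta+\frac{i\pi}2)=1/Y(\zeta)$ and $Y(\zeta+\frac{i\pi}2)=X(\zeta)$.
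Shifting the integration variable in \eqref{eq:H} by $\frac{i\pi}2$ therefore gives
\[
H_\nu(-y,x,\theta+\tfrac\pi2)=e^{-\nu\pi/2}H_\nu(x,y,\theta).
\]
So a quarter turn of $\Lambda$ corresponds to replacing $g$ by $g(\cdot+\frac\pi2)$, and it suffices to prove the lemma for $0\leq\theta<\frac\pi2$, where $x\geq1$ and $y\geq0$.

By Lemma \ref{lem:X}(i), $X$ and $Y$ are analytic and bounded by $1$ on $0\leq\im\zeta\leq\frac\pi2$, which proves (i).
The same is true of $X$ and $1/Y$ on $-\frac\pi2\leq\im\zeta\leq0$.
Thus for any site with angle in $[-\frac\pi2,\frac\pi2]$ there is no pole between the path in \eqref{eq:H} and the real axis.
By Cauchy's theorem and periodicity,
\begin{equation}\label{eq:Hreal}
H_\nu(x,y,\theta)=\frac1L\int_0^LX^x\,Y^y\,e^{i\nu\xi}\,\rmd\xi\qquad\text{whenever }|\theta|\leq\tfrac\pi2 .
\end{equation}
By \eqref{eq:nojump} this formula applies to $P$ and to all its neighbours.
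Its right-hand side vanishes for $x=y=0$, so the forbidden step to the origin may be included in $\T H_\nu(P)$ at no cost.
By \eqref{eq:kernel}, the two steps that change $y$ to $y\pm1$ then contribute
\begin{equation}\label{eq:half}
\frac1L\int_0^L\Bigl(\frac12\mp\frac{i\pi}{4K'}\,\frac{X'}X\Bigr)X^x\,Y^y\,e^{i\nu\xi}\,\rmd\xi
\end{equation}
to $\T H_\nu(P)$. Adding the two signs proves (ii).

If $P=[p,0]$, then $H_\nu(P)=a(p)$ by \eqref{eq:a}, and \eqref{eq:half} is $\T^\pm H_\nu(P)$.
An integration by parts evaluates it to $\bigl(\frac12\mp\frac{\pi\nu}{4K'p}\bigr)a(p)$.
This is (iii) for $g=e^{-\nu\theta}$, and the general case follows by linearity.

For $\theta=0$, (iv) follows from (iii). For $\theta=\frac\pi4$ we have $x=y$ and
\[
H_\nu(P)=\frac{e^{-\nu\theta}}L\int_0^L\Bigl(X\bigl(\xi+\tfrac{i\pi}4\bigr)X\bigl(\xi-\tfrac{i\pi}4\bigr)\Bigr)^xe^{i\nu\xi}\,\rmd\xi .
\]
The product in brackets is even and $L$-periodic in $\xi$, so the integral is the same for $\nu=\mu$ and $\nu=-\mu$.
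Hence $\tilde g(P)$ is $g(\theta)$ times a number independent of $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The first identity in \eqref{eq:sym} is reflection in the horizontal axis.
The second is time reversal followed by the reflection $\theta\mapsto\alpha-\theta$.
The first lets us assume $\alpha\geq0$, and the second turns the case $\beta_-=0<\alpha<\beta_+$ into the second row of the table.
Part (i) is then the third row with $\beta_\pm=\pm\infty$.
So it remains to prove the three rows, under the assumptions of either (ii) or (iii).

Fix $p$, $\alpha$ and $I$, and abbreviate $W_\ell=W^{(\alpha,I)}_{\ell,p}(t)$, which vanishes unless $\ell\equiv p\pmod 2$.
Among the sites with $x+y\equiv p\pmod2$, let $\Omega$ consist of those with angle in $I$, and $\partial\Omega$ of those with angle $\beta_-$ or $\beta_+$.
By \eqref{eq:nojump}, every neighbour of a site in $\Omega$ lies in $\Omega\cup\partial\Omega$.

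Given a bounded function $F$ on $\Omega\cup\partial\Omega$, define its \emph{source} by $\sigma=F-\T F$ on $\Omega$ and $\sigma=F$ on $\partial\Omega$.
Then $F=\sigma+\mathbf 1_\Omega\T F$, and $\mathbf 1_\Omega\T$ has norm at most $4t<1$ on bounded functions.
Iterating gives $F=\sum_{n\geq0}(\mathbf 1_\Omega\T)^n\sigma$, that is,
\begin{equation}\label{eq:paths}
F(P)=\sum_wt^{|w|}\,\sigma(w_{|w|})\qquad\text{for }P\in\Omega\cup\partial\Omega,
\end{equation}
where $w$ runs over the paths from $P$ with $w_i\in\Omega$ for $0\leq i<|w|$.

We apply this to functions whose source is supported at angle $\alpha$. For fixed $m$, let
\[
g_-(\theta)=e^{\mu\theta}-e^{\mu(2\beta_--\theta)},\qquad g_+(\theta)=e^{-\mu\theta}-e^{-\mu(2\beta_+-\theta)},
\]
where an exponential containing an infinite $\beta_\pm$ is read as $0$.
By Lemma \ref{lem:harmonic}(i), $\tilde g_-$ is bounded on $\beta_-\leq\theta\leq\alpha$ and $\tilde g_+$ is bounded on $\alpha\leq\theta\leq\beta_+$.
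By Lemma \ref{lem:harmonic}(iv), $\tilde g_\pm$ vanishes at angle $\beta_\pm$ when this is finite.

\medskip\noindent\emph{The first two rows.}
Here $\beta_+=\alpha$, and we take $F=\tilde g_-$.
By Lemma \ref{lem:harmonic}(ii) and (iii), its source is $g_-(\alpha)a(\ell)$ at $[\ell,\alpha]$ and zero elsewhere.
If $\beta_-<0$, then \eqref{eq:paths} at $P=[p,0]$ gives
\begin{equation}\label{eq:J}
\sum_\ell W_\ell\,a(\ell)=\frac{g_-(0)}{g_-(\alpha)}\,a(p)=\frac{1-e^{2\mu\beta_-}}{1-e^{2\mu(\beta_--\alpha)}}\,e^{-\mu\alpha}\,a(p).
\end{equation}
If $\beta_-=0$, a walk counted by $W_\ell$ consists of a step that increases the angle, followed by a path as in \eqref{eq:paths}.
So $g_-(\alpha)\sum_\ell W_\ell\,a(\ell)=\T^+\tilde g_-([p,0])$.
Since $g_-(0)=0$ and $g_-'(0)=2\mu=2mK'/K$, Lemma \ref{lem:harmonic}(iii) gives
\begin{equation}\label{eq:A}
\sum_\ell p\,W_\ell\,a(\ell)=\frac\pi{2K}\,\frac m{e^{\mu\alpha}-e^{-\mu\alpha}}\,a(p).
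\end{equation}

\medskip\noindent\emph{The third row.}
Take $F=g_+(\alpha)\,\tilde g_-$ for $\theta\leq\alpha$ and $F=g_-(\alpha)\,\tilde g_+$ for $\theta\geq\alpha$.
The two definitions agree at angle $\alpha$ by Lemma \ref{lem:harmonic}(iii), and $F=0$ on $\partial\Omega$.
By \eqref{eq:nojump} and Lemma \ref{lem:harmonic}(ii), the source vanishes away from angle $\alpha$.
At $[\ell,\alpha]$ it is, by Lemma \ref{lem:harmonic}(iii),
\[
F-g_+(\alpha)\T^-\tilde g_--g_-(\alpha)\T^+\tilde g_+
=\frac\pi{4K'}\,(g_+g_-'-g_-g_+')(\alpha)\,\frac{a(\ell)}\ell
=\frac{\pi m}{2K}\bigl(1-e^{2\mu(\beta_--\beta_+)}\bigr)\frac{a(\ell)}\ell .
\]
Since $F([p,0])=g_-(0)g_+(\alpha)a(p)$, formula \eqref{eq:paths} gives
\begin{equation}\label{eq:B}
\sum_\ell\frac{W_\ell}\ell\,a(\ell)=\frac{2K}{\pi m}\,\frac{(1-e^{2\mu\beta_-})(1-e^{2\mu(\alpha-\beta_+)})}{1-e^{2\mu(\beta_--\beta_+)}}\,e^{-\mu\alpha}\,a(p).
\end{equation}

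\medskip\noindent\emph{Passing to the operators.}
Let $\lambda_m$ be the coefficient of $a(p)$ on the right of \eqref{eq:A}, \eqref{eq:J} or \eqref{eq:B}.
With $e^{-\mu\theta}=q^{m\theta/\pi}$, these are the three eigenvalues in the table, or their limits when $\beta_\pm$ is infinite.
They are positive and tend to $0$ as $m\to\infty$: this is clear in \eqref{eq:A}, while $\lambda_m\leq q^{m\alpha/\pi}$ in \eqref{eq:J} and $\lambda_m\leq2K/(\pi m)$ in \eqref{eq:B}.
By Proposition \ref{prop:basis}, the rule $\mathbf Mf_m=\lambda_mf_m$ therefore defines a compact self-adjoint operator $\mathbf M$ on $\Dir$.

Put $\omega_\ell=pW_\ell$, $W_\ell$ or $W_\ell/\ell$ for the first, second or third row respectively.
A walk counted by $W_\ell$ has at least $|\ell-p|$ steps, so $W_\ell\leq k^{|\ell-p|}/(1-k)$ and $\phi=\sum_\ell\omega_\ell e_\ell$ converges in $\Dir$.
By Proposition \ref{prop:basis}, $\ip{e_\ell}{f_m}$ is $a_m(\ell)$ times a factor independent of $\ell$.
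Each of \eqref{eq:J}--\eqref{eq:B} thus states that
\[
\ip\phi{f_m}=\lambda_m\ip{e_p}{f_m}=\ip{\mathbf Me_p}{f_m}\qquad\text{for all }m\geq1 .
\]
Hence $\phi=\mathbf Me_p$, and $\ip{e_\ell}{\mathbf Me_p}=\ell\,\omega_\ell$ equals $\ell pW_\ell$, $\ell W_\ell$ or $W_\ell$ respectively.
This proves the three rows, and with them the theorem. \qed

\appendix

\section{Elliptic functions}\label{sec:app}

The following standard facts hold for every modulus $k\in(0,1)$; see \cite[Chapter 16]{as}.
The function $\sn(\cdot,k)$ has periods $4K$ and $2iK'$ and is of order two, meaning that it takes each value twice modulo these periods, counted with multiplicity.
It is real on $\R$ and has its poles on $2K\Z+iK'(2\Z+1)$.
The function $u\mapsto\sn(u-K,k)$ is even, and $\sn'=\cn\dn$.
For $u$ near $0$,
\begin{equation}\label{eq:inverse}
u=\int_0^{\sn(u,k)}\frac{\rmd y}{\sqrt{(1-y^2)(1-k^2y^2)}} .
\end{equation}
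A shift by $iK'$ acts as follows \cite[16.8]{as}:
\begin{equation}\label{eq:shift}
\sn(u\pm iK',k)=\frac1{k\sn(u,k)},\qquad \dn(u-iK',k)=i\,\frac{\cn(u,k)}{\sn(u,k)} .
\end{equation}
For the descending Landen transformation we have $k=2\sqrt{k_1}/(1+k_1)$ and, with $k_1'=\sqrt{1-k_1^2}$ \cite[Theorem 1.2]{bb},
\begin{equation}\label{eq:landenK}
K=(1+k_1)K(k_1),\qquad 2K'=(1+k_1)K(k_1').
\end{equation}
In terms of $s=\sqrt{k_1}\sn\bigl(u/(1+k_1),k_1\bigr)$, the formulas \cite[16.12.2 and 16.12.4]{as} read
\begin{equation}\label{eq:landen}
k\sn(u,k)=\frac{2s}{1+s^2},\qquad \dn(u,k)=\frac{1-s^2}{1+s^2}.
\end{equation}

\end{document}
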